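\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\bD}{\mathbb D}
\newcommand{\sD}{{\sf D}}
\newcommand{\sV}{{\sf V}}
\newcommand{\sn}{{\sf n}}
\newcommand{\sT}{{\sf T}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Chaotic Shear Flows of Nematic Liquid Crystals]
{Chaotic Shear Flows of Nematic Liquid Crystals:\\
Lorenz Attractors in the Ericksen--Leslie System}
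\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A nematic liquid crystal is sheared by a constant stress between two parallel
plates, without inertia, external fields or activity. For every tumbling
material, with general Leslie stress and arbitrary positive Frank constants, we
show that the Ericksen--Leslie system for flows which vary only across the gap
has a Lorenz attractor for an open set of gap widths and homogeneous anchoring
energies. The anchoring may be taken the same on both plates and arbitrarily
close to an explicit quadratic energy. If the viscosity $\alpha_4$ is large, the
same holds for a prescribed plate velocity. In particular, the Ericksen--Leslie
system under steady shear has compact invariant sets of positive topological
entropy.
\end{abstract}

\maketitle

\section{Introduction}

A nematic liquid crystal of negligible inertia, which fills the layer
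$\Omega=\{x\in\R^3:|x_2|<\ell\}$ between two parallel plates, obeys the
Ericksen--Leslie system
\begin{equation}\label{EL}
\left\{
\begin{aligned}
\Div\bigl(S_L-[\nabla d]^\sT\partial_{\nabla d}\psi\bigr)&=\nabla\pi,
 &\Div u&=0 &&\text{in }\Omega,\\
P_d\bigl(\gamma_1\mathring d+\gamma_2\sD d-h\bigr)&=0, &|d|&=1 &&\text{in }\Omega,\\
P_d\bigl(\pm\partial_{\nabla d}\psi\,e_2+\nabla W_\pm(d)\bigr)&=0 &&&&\text{at }x_2=\pm\ell .
\end{aligned}\right.
\end{equation}
The unknowns are the velocity $u$, the pressure $\pi$ and the director $d$. We
write $y=x_2$, $P_d=I-d\otimes d$, $(\nabla u)_{ij}=\partial_ju_i$ and
$(\Div S)_i=\sum_j\partial_jS_{ij}$. The symmetric and skew parts of $\nabla u$
are $\sD$ and $\sV$, and $\mathring d=\partial_td+(u\cdot\nabla)d-\sV d$. The
Oseen--Frank energy and the Leslie stress are
\begin{align*}
2\psi&=k_1(\Div d)^2+k_2(d\cdot\curl d)^2+k_3|d\times\curl d|^2,\\
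S_L&=\alpha_1(d\cdot\sD d)\,d\otimes d+\alpha_2\mathring d\otimes d
 +\alpha_3d\otimes\mathring d+\alpha_4\sD+\alpha_5\sD d\otimes d+\alpha_6d\otimes\sD d,
\end{align*}
and $h=\Div\partial_{\nabla d}\psi-\partial_d\psi$. The anchoring energies
$W_\pm$ are taken from the space $\cW$ of even polynomials in $d$ of degree at
most four.

All material coefficients are constants, and $k_1,k_2,k_3>0$. We assume Parodi's
relation
\begin{equation}\label{parodi}
\gamma_1=\alpha_3-\alpha_2,\qquad \gamma_2=\alpha_6-\alpha_5=\alpha_2+\alpha_3,
\end{equation}
and strict positivity of the dissipation, i.e.
\begin{equation}\label{diss}
\alpha_1(d\cdot\sD d)^2+\alpha_4|\sD|^2+(\alpha_5+\alpha_6)|\sD d|^2
+2\gamma_2\mathring d\cdot\sD d+\gamma_1|\mathring d|^2>0
\end{equation}
whenever $|d|=1$, $\mathring d\perp d$, $\sD$ is symmetric and traceless, and
$(\sD,\mathring d)\ne0$. The material is called \emph{tumbling} if
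$|\gamma_2|<\gamma_1$, that is, if
\begin{equation}\label{tumbling}
\alpha_2<0<\alpha_3 .
\end{equation}

A solution is called \emph{laminar} if $u,\pi,d$ depend only on $t$ and $y$. The
fluid adheres to the plates, and the lower plate is at rest, so $u=0$ at
$y=-\ell$. The upper plate slides in its own plane. Either the tangential force
on it or its velocity is prescribed. With $\Pi$ the orthogonal projection onto
$e_2^\perp$ and constants $\tau,\dot\gamma>0$, this means
\begin{align}
\Pi S_Le_2&=\tau e_1\quad\text{at }y=\ell,\quad\text{or}\tag{S}\label{S}\\
u&=2\ell\dot\gamma e_1\quad\text{at }y=\ell.\tag{V}\label{V}
\end{align}

The model is due to Ericksen \cite{Eri61} and Leslie \cite{Les68}; our
conventions are those of \cite{Ste04}. Experiments since the 1970s have shown
that steadily sheared tumbling nematics pass to irregular motion at very small
Reynolds numbers, a phenomenon known as director turbulence; see
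\cite{CT75,Man81,CS92,LM93}. In 2001, Feng, Tao and Leal \cite{FTL01} found
irregularly fluctuating flows in simulations of the Ericksen--Leslie system.
There is also much numerical evidence for chaos in tensor models, which have
additional degrees of freedom, see \cite{RKH02,CDDRS04} and the recent paper
\cite{VTY26}.

Rigorous work on sheared nematics has dealt with steady and periodic motion.
Stationary shear flows of the Ericksen--Leslie system, their multiplicity,
stability and bifurcations were studied by Calderer and Liu \cite{CL00}, Dorn
and Liu \cite{DL12}, Jiao, Huang and Liu \cite{JHL22}, and in 2025 by Liu and
Sofiani \cite{LS25}. Chillingworth, Forest, Lauterbach and Wulff \cite{CFLW21}
constructed stable periodic kayaking orbits for a spatially homogeneous tensor
model. The two usual simplifications of the director theory leave no room for a
strange attractor. A spatially uniform director moves by a flow on $S^2$. A
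director confined to the shear plane solves, under \eqref{S}, a scalar parabolic
equation on an interval, and bounded solutions of such equations converge
\cite{Zel68}.

Thus it seems to have remained open whether the Ericksen--Leslie system has any
chaotic solution under steady driving, in any geometry and for any admissible
coefficients.

In this article we answer this question affirmatively, for plane Couette flow.
Fix \emph{any} tumbling material and any stress $\tau>0$. We prove that the
laminar problem \eqref{EL}, \eqref{S} has a Lorenz attractor for a nonempty open
set of parameters $(\ell,W_+,W_-)$; see Theorem~\ref{thmS}. One may take
$W_+=W_-$, arbitrarily close to an explicit quadratic energy of the kind
introduced by Rapini and Papoular \cite{RP69}. The attractor survives small
changes of the material. Theorem~\ref{thmV} gives the same conclusion for
\eqref{V} if $\alpha_4$ is large. Every laminar solution solves the
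three-dimensional system, which therefore has compact invariant sets of positive
topological entropy. Attraction, however, is proved only within the laminar
class. Moreover, our solutions have small amplitude and no defects, so they do
not describe the fully developed textures seen in experiments.

The first step is to absorb the backflow into the principal part, which turns
\eqref{EL} into a quasilinear parabolic evolution equation. The technique of
treating nematic flow in this way, with the coupling of highest order kept in
the operator, is due to Hieber, Nesensohn, Pr\"uss and Schade \cite{HNPS16}; see
\cite{HP17} for general Leslie stress. We then linearize at the log-rolling
state $d\equiv e_3$. For a suitable anchoring, the characteristic function of a
single plate factorizes explicitly and has a double zero at the origin as its
only zero in the closed right half-plane. The interaction of two distant plates
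oscillates with $\ell$, because the material tumbles. For special gap widths it
produces a triple zero eigenvalue, while the rest of the spectrum is stable.
Finally, the quadratic terms on the center manifold come from the anchoring
alone, so their signs can be chosen.

That a triple instability can generate chaos was observed in \cite{ACST85}. The
rescaling to the Shimizu--Morioka system is taken from Shilnikov, Shilnikov and
Turaev \cite{SST93}, and choosing a nonlinearity so as to prescribe terms on a
center manifold is an idea of Pol\'a\v cik \cite{Pol91}. We rely on the theorem
of Capi\'nski, Turaev and Zgliczy\'nski \cite{CTZ18} on the Shimizu--Morioka
system. Its proof is computer assisted; no other step below uses numerics.

Section~\ref{sec:tools} states the results on center manifolds and Lorenz
attractors which we need. In Section~\ref{sec:form} we eliminate the velocity.
Section~\ref{sec:spec} contains the spectral analysis, and in
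Section~\ref{sec:chaos} we compute the reduced equation and obtain the main
theorems.

\section{Center Manifolds and Lorenz Attractors}\label{sec:tools}

Let $X_1\hookrightarrow X_0$ be densely embedded real Hilbert spaces. We study
\begin{equation}\label{QL}\tag{QL}
\dot w=F(w,p),\qquad w(0)=w_0,
\end{equation}
where the parameter $p$ varies near a point $p_*$ of a Euclidean space. The map
$F$ may lose as many derivatives as its linearization, so quasilinear equations
are included. Our assumptions are as follows.
\begin{itemize}
\item[(F)] $F$ is of class $C^\infty$ near $(0,p_*)$, for $w\in X_1$ and with
values in $X_0$, and $F(0,p_*)=0$.
\item[(L)] $L=\partial_wF(0,p_*)$ has domain $X_1$, has compact resolvent and
generates an analytic semigroup in $X_0$. Its spectrum consists of $0$ and of
eigenvalues with negative real part.
\item[(R)] A linear isometric involution $R$ acts on $X_0$, on $X_1$ and on the
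parameters, with $Rp_*=p_*$ and $F(Rw,Rp)=RF(w,p)$.
\end{itemize}
Let $P$ be the spectral projection of $L$ for the eigenvalue $0$, and put
$X_c=PX_0$ and $X_s=(I-P)X_1$. The next result is the center manifold theorem of
Da Prato and Lunardi \cite{DPL88}, \cite[Section 9.2]{Lun95}, applied to
\eqref{QL} together with $\dot p=0$.

\begin{proposition}\label{cm}
Assume {\rm(F)}, {\rm(L)} and {\rm(R)}. There are neighborhoods $\cN$ of $0$ in
$X_1$ and $\cP$ of $p_*$, constants $C,\omega>0$, and a map
$\Psi\in C^4(X_c\times\cP;X_s)$ with
\[
\Psi(0,p_*)=0,\qquad \partial_Z\Psi(0,p_*)=0,\qquad \Psi(RZ,Rp)=R\Psi(Z,p),
\]
such that the following holds for $p\in\cP$.
\begin{itemize}
\item[(i)] For $w_0\in\cN$, problem \eqref{QL} has a unique solution which is
continuous in $X_1$ and continuously differentiable in $X_0$. It can be
continued as long as it stays in $\cN$.
\item[(ii)] If $Z$ solves the reduced equation
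\begin{equation}\label{red}
\dot Z=\Phi(Z,p):=PF(Z+\Psi(Z,p),p)
\end{equation}
and $w=Z+\Psi(Z,p)$ lies in $\cN$, then $w$ solves \eqref{QL}.
\item[(iii)] As long as a solution $w$ stays in $\cN$, the quantity
$e(t)=\|(I-P)w(t)-\Psi(Pw(t),p)\|_{X_1}$ satisfies $e(t)\le Ce^{-\omega t}e(0)$.
\end{itemize}
\end{proposition}

The equivariance of $\Psi$ follows from its uniqueness once an $R$-invariant
cut-off has been fixed. Uniqueness in the class stated in (i) follows from the
maximal $L_2$-regularity of $L$ in Hilbert spaces \cite{dS64}, since
$F(\cdot,p)-L:X_1\to X_0$ has a small Lipschitz constant on $\cN$.

We will use the following form of the reduction principle.

\begin{lemma}\label{lift}
Let $\Lambda_0$ be a compact, asymptotically stable invariant set of
\eqref{red}, and suppose that $\Lambda=\{Z+\Psi(Z,p):Z\in\Lambda_0\}$ lies in
$\cN$. Then $\Lambda$ is asymptotically stable for \eqref{QL} in $X_1$.
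\end{lemma}

\begin{proof}
By \cite{Wil69} there is a smooth proper function $\mathcal L\ge0$ on the basin
of $\Lambda_0$ which vanishes exactly on $\Lambda_0$ and satisfies
$\nabla\mathcal L\cdot\Phi<0$ elsewhere. For a solution $w$ in $\cN$, the
function $Z=Pw$ solves $\dot Z=\Phi(Z,p)+O(e(t))$. Fix a small $a>0$. If
$\mathcal L(Z(0))<a$ and $e(0)$ is small enough, then by (iii) $Z$ cannot cross
the level $\mathcal L=a$. Hence $w$ stays close to $\Lambda$ and is global.
Since $e(t)\to0$, for each $a'\in(0,a)$ the function $\mathcal L(Z(t))$
eventually decreases at a fixed rate while it lies in $[a',a]$. So
$\mathcal L(Z(t))\to0$.
\end{proof}

We understand Lorenz attractors in the sense of Afraimovich, Bykov and Shilnikov
\cite{ABS82}; see \cite[Section 1]{CTZ18} for the definition. A vector field
with a Lorenz attractor has a bounded, strictly forward invariant domain whose
maximal invariant set $\Lambda_0$ has these properties.
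\begin{itemize}
\item[(a)] $\Lambda_0$ is compact and asymptotically stable, and each of its
orbits has a positive Lyapunov exponent.
\item[(b)] $\Lambda_0$ contains a transitive set in which saddle periodic orbits
are dense, and which contains hyperbolic sets of positive topological entropy.
\end{itemize}
Lorenz attractors persist under small perturbations of the vector field, see
\cite[Section 1]{CTZ18} and \cite[Sections 1, 2]{KKST24}. The main theorem of
\cite{CTZ18} therefore gives the following.

\begin{proposition}\label{SM}
There are $a_1,a_2>0$ and a closed ball in $\R^3$ such that every vector field
which is sufficiently $C^3$-close on this ball to the Shimizu--Morioka system
\begin{equation}\label{eq:SM}
\dot z_1=z_2,\qquad \dot z_2=z_1-a_1z_2-z_1z_3,\qquad \dot z_3=-a_2z_3+z_1^2
\end{equation}
has a Lorenz attractor in this ball.
\end{proposition}

We say that \eqref{QL} \emph{has a Lorenz attractor} if $\dim X_c=3$ and
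\eqref{red} has a Lorenz attractor whose lift $\Lambda$ lies in $\cN$. Then the
flow on $\Lambda$ is conjugate to that on $\Lambda_0$, and $\Lambda$ is
asymptotically stable in $X_1$ by Lemma~\ref{lift}.

\section{Shear Flows as Quasilinear Evolution Equations}\label{sec:form}

For a laminar solution we have $u_2=0$ and $(u\cdot\nabla)d=0$. Moreover,
$\nabla u=g\otimes e_2$ with $g=\partial_yu\in e_2^\perp$, so that
\[
2\sD d=d_2g+(g\cdot d)e_2,\qquad 2\sV d=d_2g-(g\cdot d)e_2 .
\]
Inserting this into $S_L$ and using \eqref{parodi}, we find
\begin{equation}\label{block}
\Pi S_Le_2=G(d)g+C(d)\partial_td,\qquad
\gamma_1\mathring d+\gamma_2\sD d=\gamma_1\partial_td+C(d)^\sT g,
\end{equation}
where $G(d):e_2^\perp\to e_2^\perp$ and $C(d):\R^3\to e_2^\perp$ are given by
\begin{align*}
G(d)g&=\tfrac12\bigl(\alpha_4+(\alpha_5-\alpha_2)d_2^2\bigr)g
 +\bigl(\alpha_1d_2^2+\tfrac12(\alpha_3+\alpha_6)\bigr)(g\cdot d)\Pi d,\\
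C(d)v&=\alpha_2d_2\Pi v+\alpha_3v_2\Pi d .
\end{align*}
In particular $C(d)^\sT g=\alpha_2d_2g+\alpha_3(g\cdot d)e_2$. The left-hand side
of \eqref{diss} equals
$S_L:\nabla u+(\gamma_1\mathring d+\gamma_2\sD d)\cdot\partial_td$, which by
\eqref{block} is
\[
Gg\cdot g+2g\cdot C\partial_td+\gamma_1|\partial_td|^2 .
\]
Hence $G$ is positive definite on $e_2^\perp$, and $\gamma_1-C^\sT G^{-1}C$ is
positive definite on $d^\perp$.

Only the second row of $[\nabla d]^\sT\partial_{\nabla d}\psi$ is nonzero, and
the second component of the momentum balance merely determines $\pi$. So the
equations in $\Omega$ are equivalent to
\begin{equation}\label{1D}
G(d)g+C(d)\partial_td=s(t),\qquad
P_d\bigl(\gamma_1\partial_td+C(d)^\sT g-h\bigr)=0,
\end{equation}
with a shear stress $s(t)\in e_2^\perp$ independent of $y$. Near $e_3$ we write
\[
d=\sn(w):=\bigl(w_1,w_2,\sqrt{1-|w|^2}\bigr),\qquad U_\pm=W_\pm\circ\sn .
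\]
Since $\Div d=\partial_yd_2$ and $\curl d=(\partial_yd_3,0,-\partial_yd_1)$, the
elastic energy takes the form $\psi=\frac12K(w)w_y\cdot w_y$. Here $K$ is smooth,
even, symmetric and positive definite, and $K(0)=\diag(k_2,k_1)$.

Consider first condition \eqref{S}, that is, $s=\tau e_1$. Then
$g=G^{-1}(\tau e_1-C\partial_td)$, and we arrive at
\begin{equation}\label{P}
\left\{
\begin{aligned}
M(w)w_t-(K(w)w_y)_y+\tfrac12\nabla_w\bigl[K(w)w_y\cdot w_y\bigr]+f(w)&=0
 &&\text{in }(-\ell,\ell),\\
\pm K(w)w_y+\nabla U_\pm(w)&=0&&\text{at }y=\pm\ell,
\end{aligned}\right.
\end{equation}
where
\[
M=[\sn']^\sT(\gamma_1-C^\sT G^{-1}C)\sn',\qquad f=\tau[\sn']^\sT C^\sT G^{-1}e_1 .
\]
The only properties of these coefficients which we will use are the following.
\begin{itemize}
\item[(H)] $M$ and $K$ are smooth, even, symmetric and positive definite, and
$M_0=M(0)$, $K_0=K(0)$ are diagonal. The map $f$ is smooth and odd, the diagonal
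of $f'(0)$ is zero, and $\det f'(0)>0$.
\end{itemize}
To verify (H), let $J=\diag(-1,-1,1)$. Then $\sn(-w)=J\sn(w)$,
$G(Jd)=JG(d)J$ and $C(Jd)J=-JC(d)$. Since $Je_1=-e_1$, it follows that $M$ is
even and $f$ is odd. In the basis $e_1,e_3$ we have
$G(e_3)=\diag(\eta_a,\eta_b)$, where $\eta_a=\alpha_4/2>0$ and
$\eta_b=(\alpha_3+\alpha_4+\alpha_6)/2>0$. As $\Pi d$ is an eigenvector of
$G(d)$, we obtain $G^{-1}e_1\cdot d=w_1/\eta_b+O(|w|^3)$. Therefore
\[
M_0=\diag\Bigl(\gamma_1,\gamma_1-\frac{\alpha_3^2}{\eta_b}\Bigr),\qquad
f'(0)=\tau\begin{bmatrix}0&\alpha_2/\eta_a\\ \alpha_3/\eta_b&0\end{bmatrix},
\]
and $\det f'(0)>0$ by \eqref{tumbling}. This is the linearization familiar from
\cite{PG74}.

Next, let $X_1=H^1((-\ell,\ell);\R^2)$ and let $X_0$ be its dual. The
substitution $y\mapsto y/\ell$ makes these spaces independent of $\ell$; we use
it only for this purpose. The weak form of \eqref{P} reads
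$M(w)\dot w+\mathcal G(w)=0$, where for $\phi\in X_1$
\begin{equation}\label{weak}
\begin{split}
\langle\mathcal G(w),\phi\rangle
&=\int_{-\ell}^\ell\Bigl[K(w)w_y\cdot\phi_y+\tfrac12(K'(w)\phi)w_y\cdot w_y
 +f(w)\cdot\phi\Bigr]dy\\
&\quad+\sum_\pm\nabla U_\pm(w(\pm\ell))\cdot\phi(\pm\ell).
\end{split}
\end{equation}
In one dimension, $H^1$ is an algebra of continuous functions on which smooth
functions act smoothly by composition, and it acts on its dual by
multiplication. Hence $F=-M^{-1}\mathcal G$ is a smooth map from a neighborhood
of $0$ in $X_1$ into $X_0$. It also depends smoothly on
$p=(\ell,W_+,W_-,q)$, where $q$ collects $\tau$ and the material coefficients,
subject to \eqref{parodi}. We write $q_*$ for the given value of $q$. The
identity in (R) holds with
\[
(Rw)(y)=w(-y),\qquad R(\ell,W_+,W_-,q)=(\ell,W_-,W_+,q).
\]

Now consider condition \eqref{V}. It says that $\overline g=\dot\gamma e_1$, where
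the bar denotes the mean over $(-\ell,\ell)$. Put $\theta=2/\alpha_4$. Then
$H=(\theta G)^{-1}$ is smooth in $\theta$ across $\theta=0$, where it equals $I$.
Solving the first equation in \eqref{1D} gives
\[
g=H\,\overline H^{\,-1}\bigl(\dot\gamma e_1+\theta\,\overline{HC\partial_td}\bigr)
-\theta HC\partial_td .
\]
In the resulting equation for $w$, the operator acting on $\dot w$ is
$\gamma_1[\sn']^\sT\sn'+O(\theta)$. It is smooth in $(w,\theta)$ with values in
the bounded operators on $X_0$, because the mean value is a pairing of $\dot w$
with functions in $X_1$. So it is invertible for small $w$ and $\theta$. We again
obtain \eqref{QL} with a smooth, $R$-equivariant map $F$, where $q$ now collects
$\theta$, $\dot\gamma$ and the material coefficients other than $\alpha_4$. In
this case we let $q_*$ be a point with $\theta=0$. There the equation is
\eqref{P} with
\[
M=\gamma_1[\sn']^\sT\sn',\qquad f(w)=\dot\gamma(\alpha_2w_2,\alpha_3w_1),
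\]
and (H) holds by \eqref{tumbling}.

In both cases, therefore, \eqref{QL} coincides for $q=q_*$ with a problem
\eqref{P} satisfying (H), and we can treat them together.

\begin{remark}\label{reg}
Solutions on the center manifold are of class $C^1$ in time with values in $X_1$.
For them, \eqref{weak} shows first that $(K(w)w_y)_y\in L_1$, so $w_y$ is
bounded, and then that $w\in H^2$ and that the boundary conditions hold. From
\eqref{1D} we get $g\in H^1$. They are thus strong solutions of \eqref{EL}, with
$d,u$ continuous in $H^2$ and $\partial_td,\pi$ continuous in $H^1$.
\end{remark}

\section{The Spectrum of the Log-Rolling State}\label{sec:spec}

Throughout this section $q=q_*$, and $W_+=W_-=W$ has the form
\begin{equation}\label{W}
W(d)=\tfrac12K_0^{1/2}BK_0^{1/2}\hat d\cdot\hat d+d_3\,c(\hat d),\qquad
\hat d=(d_1,d_2),
\end{equation}
with a real symmetric matrix $B$ and a homogeneous cubic polynomial $c$. Then
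$W\in\cW$, and $w=0$ is an equilibrium. The linearization $L$ at $0$ does not
depend on $c$. The operator $-M_0L$ is given by a bounded form on $X_1$ which
satisfies G{\aa}rding's inequality. Hence $L$ generates an analytic semigroup in
$X_0$, with domain $X_1$ and compact resolvent. It commutes with $R$.

In terms of $v=K_0^{1/2}w$, the eigenvalue problem $Lw=\lambda w$ reads
\begin{equation}\label{evp}
v''=A(\lambda)v\ \text{ in }(-\ell,\ell),\qquad \pm v'+Bv=0\ \text{ at }y=\pm\ell,
\end{equation}
where $A(\lambda)=\lambda\Gamma+E$ and
\[
\Gamma=K_0^{-1}M_0=\diag(m_1,m_2),\qquad
E=K_0^{-1/2}f'(0)K_0^{-1/2}=\begin{bmatrix}0&E_{12}\\E_{21}&0\end{bmatrix}.
\]
Here $m_1,m_2>0$ and $E_{12}E_{21}<0$. Rescaling $y$, $t$ and $W_\pm$ by constant
factors multiplies $f$ by an arbitrary positive number. We may thus assume that
$\det E=4$, so that $E^2=-4I$.

Conjugation by $\diag(|E_{21}|^{1/2},|E_{12}|^{1/2})$ fixes $\Gamma$ and makes $E$
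skew. For $\Re\lambda\ge0$, therefore, $A(\lambda)$ is similar to an accretive
matrix, by a fixed similarity. Its eigenvalues lie in the closed right
half-plane, and they are not both zero. Let $k_\pm$ be their principal square
roots. Choose a closed disc $\bD=\{|\lambda|\le\rho\}$ near which the eigenvalues
are simple and
\[
k_\pm\text{ are holomorphic},\quad k_\pm(0)=1\pm i,\quad \Re k_\pm\ge\tfrac45,
\quad \Re(k_+k_-)>0 .
\]
On $\Sigma=\{\Re\lambda\ge0\}\cup\bD$ we define the continuous functions
$\delta=k_+k_-$ and $\vartheta=k_++k_-$. They satisfy $\Re\delta\ge0$,
$\Re\vartheta>0$ and
\begin{equation}\label{dt}
\delta^2=m_1m_2\lambda^2+4,\qquad \vartheta^2=(m_1+m_2)\lambda+2\delta,\qquad
\sqrt A=\frac{A+\delta I}{\vartheta},
\end{equation}
the last identity by the Cayley--Hamilton theorem. In particular,
$\delta(0)=\vartheta(0)=2$, $\delta'(0)=0$ and $\vartheta'(0)=(m_1+m_2)/4$.

The even and odd solutions of $v''=Av$ are $\cosh(y\sqrt A)v_0$ and
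$A^{-1/2}\sinh(y\sqrt A)v_0$ with $v_0\in\mathbb C^2$. For $\lambda\in\Sigma$
these matrices are invertible at $y=\ell$, and $v'(\ell)=N_j(\lambda)v(\ell)$,
$j\in\{e,o\}$, with
\[
N_e=\sqrt A\tanh(\ell\sqrt A),\qquad N_o=\sqrt A\coth(\ell\sqrt A).
\]
So the eigenvalues of $L$ in $\Sigma$, on even and on odd functions respectively,
are the zeros of
\[
\chi_j(\lambda)=\det(N_j(\lambda)+B),\qquad j\in\{e,o\}.
\]
As for any two-point boundary eigenvalue problem, the algebraic multiplicity
equals the order of the zero; see \cite{MM03}. We begin with the limit
$\chi_\infty(\lambda)=\det(\sqrt{A(\lambda)}+B)$, which corresponds to a single
plate.

\begin{lemma}\label{half}
There is a real symmetric matrix $B_\infty$ for which the only zero of
$\chi_\infty$ in $\Sigma$ is a double zero at $0$, and $\chi_\infty(\rho)>0$.
Moreover, for
\[
B(b)=(1+b_1)B_\infty+b_2I,\qquad b\in\R^2,
\]
the map $b\mapsto(\chi_\infty(0),\chi_\infty'(0))$ has an invertible derivative
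at $b=0$.
\end{lemma}

\begin{proof}
Choose real numbers $\beta_1,\beta_2$ with
\[
(E_{12}+E_{21})\beta_2=2(m_1-m_2)\beta_1,\qquad m_1m_2\beta_1^2+\beta_2^2=2 .
\]
Changing both signs if necessary, we have $T:=(m_1-m_2)\beta_1\ge0$. Put
\begin{equation}\label{Binf}
B_\infty=\begin{bmatrix}m_1\beta_1&\beta_2\\ \beta_2&-m_2\beta_1\end{bmatrix}.
\end{equation}
Then $\det B_\infty=-2$, $\tr B_\infty=T$, $\tr(\adj(B_\infty)\Gamma)=0$ and
$\tr(\adj(B_\infty)E)=-2T$. For $2\times2$ matrices we have
\begin{equation}\label{det}
\det(Y_1+Y_2)=\det Y_1+\det Y_2+\tr(\adj(Y_2)Y_1).
\end{equation}
With \eqref{dt}, this gives for $B=(1+b_1)B_\infty$
\begin{equation}\label{chib}
\chi_\infty=\delta-2(1+b_1)^2+(1+b_1)\frac{T(\delta-2)}{\vartheta}.
\end{equation}
For $b_1=0$ we obtain
\[
\chi_\infty=(\delta-2)\Bigl(1+\frac T\vartheta\Bigr)
=\frac{m_1m_2\lambda^2}{\delta+2}\Bigl(1+\frac T\vartheta\Bigr).
\]
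Since $T\ge0$, $\Re\vartheta>0$ and $\Re\delta\ge0$, the first assertion follows.
By \eqref{chib}, the derivative of $(\chi_\infty(0),\chi_\infty'(0))$ with respect
to $b_1$ at $b=0$ is $(-4,0)$. Finally,
$\partial_{b_2}\chi_\infty=\vartheta+T$ at $b=0$, and $\vartheta'(0)\ne0$.
\end{proof}

The next lemma compares the finite gap with the limit. For $\lambda\in\bD$, let
$\Pi_\pm(\lambda)$ be the eigenprojections of $A(\lambda)$ for $k_\pm^2$.

\begin{lemma}\label{approx}
Let $B=B(b)$ with $|b|\le1$, and let $\ell\ge1$. The following statements hold
uniformly in $b$ and $\ell$.
\begin{itemize}
\item[(i)] The eigenvalues of $L$ with $\Re\lambda\ge0$ lie in a bounded set.
\item[(ii)] $|N_j(\lambda)-\sqrt{A(\lambda)}|\le C/\ell$ for $\lambda\in\Sigma$
and $j\in\{e,o\}$.
\item[(iii)] On $\bD$ we have
\[
\chi_e=\chi_\infty-\varrho+O(e^{-3\ell}),\qquad
\chi_o=\chi_\infty+\varrho+O(e^{-3\ell}),
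\]
where $\varrho=\sum_\pm r_\pm e^{-2\ell k_\pm}$ and
$r_\pm=2k_\pm\tr(\adj(\sqrt A+B)\Pi_\pm)$. The bound on the remainders also
holds for their derivatives of order at most two in $(\lambda,b,\ell)$.
\item[(iv)] The value $r$ of $r_+$ at $\lambda=0$, $b=0$ is not zero.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Testing \eqref{evp} with $\bar v$ gives
\[
\lambda\int\Gamma v\cdot\bar v\,dy+\|v'\|_2^2+\int Ev\cdot\bar v\,dy
+\sum_\pm Bv(\pm\ell)\cdot\bar v(\pm\ell)=0 .
\]
The boundary terms are real, and
$|v(\pm\ell)|^2\le\|v\|_2^2+2\|v\|_2\|v'\|_2$. The real part of the identity now
bounds $\Re\lambda$ from above, and the imaginary part bounds $|\Im\lambda|$.

(ii) The functions $z(\tanh z-1)$ and $z(\coth z-1)$ are bounded for
$|\arg z|\le\pi/4$. Hence $N_j-\sqrt A$ is obtained by inserting $A$ into a
holomorphic function which is bounded by $C/\ell$ on the right half-plane. For
$\Re\lambda>0$ the claim follows from von Neumann's inequality for accretive
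operators \cite[Section 7.1]{Haa06}, and for $\Re\lambda=0$ by continuity. On
$\bD$ it follows from the expansion in the next step.

(iii) Since $\tanh z$ and $\coth z$ equal $1-2e^{-2z}$ and $1+2e^{-2z}$ up to
$O(e^{-4\Re z})$, the matrices $N_e$ and $N_o$ are equal to
$\sqrt A\mp2\sum_\pm k_\pm e^{-2\ell k_\pm}\Pi_\pm$, respectively, up to
$O(e^{-16\ell/5})$. Now apply \eqref{det}. Differentiation produces only powers
of $\ell$, which are absorbed since $16/5>3$.

(iv) The real matrix $\sqrt E+B_\infty=I+E/2+B_\infty$ is singular. It is not
zero, because $E$ is not symmetric. So its adjugate is $\xi\otimes\eta$ with real
$\xi,\eta\ne0$. As $\Pi_+(0)=\frac12(I-iE/2)$, we get
\[
r=(1+i)\bigl(\eta\cdot\xi-\tfrac i2\,\eta\cdot E\xi\bigr).
\]
The vectors $\xi$ and $E\xi$ span $\R^2$, since $E$ has no real eigenvalue.
Hence $r\ne0$.
\end{proof}

We can now locate the triple zero eigenvalue. Write $\mu=(b,\ell)$.

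\begin{proposition}\label{triple}
There are points $\mu_*=(b_*,\ell_*)$, with $|b_*|$ arbitrarily small and
$\ell_*$ arbitrarily large, at which the following holds.
\begin{itemize}
\item[(i)] The eigenvalue $0$ of $L$ is simple on even functions. On odd
functions it has algebraic multiplicity two and geometric multiplicity one. All
other eigenvalues have negative real part.
\item[(ii)] For $\mu$ near $\mu_*$, let $\lambda_e$ be the even eigenvalue near
$0$, and let the two odd eigenvalues near $0$ be the roots of
$\lambda^2+c_1\lambda+c_0$. Then $\mu\mapsto(c_0,c_1,\lambda_e)$ is a local
diffeomorphism at $\mu_*$.
\item[(iii)] Let $\xi_o$, $\xi_e$ and $\xi_o^*$ span the kernels of $N_o(0)+B$,
$N_e(0)+B$ and $N_o(0)^\sT+B$, respectively. Then $\xi_o$ is parallel neither to
$\xi_e$ nor to $\xi_o^*$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma~\ref{approx}(iii), the pair $(\chi_o(0),\chi_o'(0))$ differs from
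$(\chi_\infty(0),\chi_\infty'(0))$ by $O(\ell e^{-2\ell})$, together with its
first derivatives in $\mu$. Lemma~\ref{half} and the implicit function theorem
therefore yield, for large $\ell$, a curve $b=b(\ell)$ on which
\[
\chi_o(0)=\chi_o'(0)=0,\qquad |b(\ell)|+|b'(\ell)|=O(\ell e^{-2\ell}).
\]
On this curve, $\chi_e$ and $\chi_e-\chi_o=-2\varrho+O(e^{-3\ell})$ agree to first
order at $\lambda=0$. The two terms of $\varrho$ are complex conjugate for real
$\lambda$. Consequently,
\begin{align}
e^{2\ell}\chi_e(0)&=-4\Re\bigl(re^{-2i\ell}\bigr)+O(e^{-\ell}),\label{e0}\\
e^{2\ell}\chi_e'(0)&=8\ell\Re\bigl(k_+'(0)\,re^{-2i\ell}\bigr)+O(1),\label{e1}
\end{align}
and \eqref{e0} may be differentiated along the curve. From \eqref{dt} we find
$k_+'(0)=(m_1+m_2)(1-i)/8$. Since $r\ne0$, the function in \eqref{e0} has
arbitrarily large simple zeros $\ell_*$ at which $re^{-2i\ell_*}=i|r|+o(1)$. As
$\Re(i(1-i))=1$, formula \eqref{e1} shows that $\chi_e'(0)>0$ there. We take such
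an $\ell_*$ large and put $b_*=b(\ell_*)$.

By Lemma~\ref{approx}(ii), the functions $\chi_e$ and $\chi_o$ converge, as
$\ell_*\to\infty$ and uniformly on bounded subsets of $\Sigma$, to the function
$\chi_\infty$ for $B=B_\infty$. By Lemmas~\ref{half} and \ref{approx}(i), they
have no zeros in $\Sigma$ outside the interior of $\bD$. By Rouch\'e's theorem,
each has exactly two zeros in $\bD$. For $\chi_o$ this is the double zero at $0$.
For $\chi_e$ we can write
\[
\chi_e(\lambda)=\lambda(\lambda-\lambda_*)Y(\lambda),
\]
where $\lambda_*\in(-\rho,\rho)$ and $Y$ has no zeros in $\bD$ and is real on the
real axis. Since $\chi_e(\rho)>0$, we have $Y(0)>0$. Then
$\chi_e'(0)=-\lambda_*Y(0)>0$ implies $\lambda_*<0$.

Next, $E^2=-4I$ gives
\[
N_o(0)=(\Re\zeta)I+(\Im\zeta)E/2,\qquad \zeta=(1+i)\coth(\ell_*(1+i)).
\]
Here $\Im\zeta$ is close to $1$, and $E_{12}\ne E_{21}$. So $N_o(0)-N_o(0)^\sT$ is
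a nonzero skew $2\times2$ matrix, hence invertible. In particular
$N_o(0)+B\ne0$, and its kernel is one-dimensional. This proves (i). It also shows
that $N_o(0)+B$ and its transpose have no common null vector, so $\xi_o$ is not
parallel to $\xi_o^*$. Likewise,
\[
N_o(0)-N_e(0)=2\sqrt E\,\bigl[\sinh(2\ell_*\sqrt E)\bigr]^{-1}
\]
is invertible, so $\xi_o$ is not parallel to $\xi_e$. This proves (iii).

To prove (ii), observe that $\mu\mapsto(\chi_o(0),\chi_o'(0),\chi_e(0))$ has an
invertible derivative at $\mu_*$. Indeed, a vector annihilated by the
differentials of the first two components is tangent to the curve $b=b(\ell)$,
along which $\chi_e(0)$ has a simple zero. Near $(0,\mu_*)$ we factor
$\chi_o=(\lambda^2+c_1\lambda+c_0)Y_o$ and $\chi_e=(\lambda-\lambda_e)Y_e$, with
smooth nonvanishing $Y_o,Y_e$. The three differentials at $\mu_*$ are then
\[
Y_o(0)\,dc_0,\qquad Y_o(0)\,dc_1+Y_o'(0)\,dc_0,\qquad -Y_e(0)\,d\lambda_e .
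\]
Hence $dc_0$, $dc_1$ and $d\lambda_e$ are linearly independent.
\end{proof}

\section{Reduction and Chaotic Dynamics}\label{sec:chaos}

Fix $\mu_*$ as in Proposition~\ref{triple}. For a cubic $c$, to be chosen below,
let $p(\mu)=(\ell,W,W,q_*)$, where $W$ is given by \eqref{W} with $B=B(b)$. Then
(F), (L) and (R) hold at $p_*=p(\mu_*)$. The space $X_c$ does not depend on $c$.
It has a basis of two odd functions $\phi_1,\phi_2$ and an even function
$\phi_3$ such that
\[
L\phi_1=0,\qquad L\phi_2=\phi_1,\qquad L\phi_3=0 .
\]
We write $Pw=Z_1\phi_1+Z_2\phi_2+Z_3\phi_3$. In these coordinates $R$ acts by
$(Z_1,Z_2,Z_3)\mapsto(-Z_1,-Z_2,Z_3)$. Let $\kappa_1$ be the coefficient of
$Z_1Z_3$ in the second component of the Taylor expansion of $\Phi(\cdot,p_*)$,
and let $\kappa_2$ be the coefficient of $Z_1^2$ in the third.

\begin{lemma}\label{sign}
There are arbitrarily small cubics $c$ for which $\kappa_1\kappa_2<0$.
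\end{lemma}

\begin{proof}
By (H), the functions $M$ and $K$ are even and $f$ is odd. Moreover,
$U_\pm(w)$ is the sum of a quadratic form, of $c(w)$ and of a term $O(|w|^5)$.
So in \eqref{weak} only the boundary terms contribute at second order. Thus
$F(w,p_*)=Lw+Q(w,w)+O(\|w\|_{X_1}^3)$, where
\[
\langle M_0Q(w,\tilde w),\phi\rangle
=-\frac12\sum_\pm c'''\bigl[w(\pm\ell_*),\tilde w(\pm\ell_*),\phi(\pm\ell_*)\bigr]
\]
and $c'''$ is the symmetric trilinear form given by the third derivative of $c$.
Since $PL\Psi=0$ and $\Psi(Z,p_*)=O(|Z|^2)$, the quadratic part of
$\Phi(\cdot,p_*)$ is $PQ(Z,Z)$.

The functionals $Z_2$ and $Z_3$ on $X_0$ vanish on the range of $L$. Hence they
have the form $\langle M_0\,\cdot\,,\phi_o^*\rangle$ and
$\langle M_0\,\cdot\,,\phi_e^*\rangle$, with an odd function $\phi_o^*$ and an
even function $\phi_e^*$ which do not depend on $c$. Here $K_0^{1/2}\phi_o^*$ and
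$K_0^{1/2}\phi_e^*$ are nonzero solutions of \eqref{evp} with $\lambda=0$ and
with $E^\sT$ in place of $E$. Evaluating all functions at $y=\ell_*$, we obtain
\[
\kappa_1=-2c'''[\phi_1,\phi_3,\phi_o^*],\qquad
\kappa_2=-c'''[\phi_1,\phi_1,\phi_e^*].
\]
None of these boundary values is zero, since otherwise the boundary condition
would make all Cauchy data vanish.

We claim that the linear functionals $c\mapsto\kappa_1$ and $c\mapsto\kappa_2$
are independent. Regard vectors in $\R^2$ as linear polynomials. Then dependence
would mean that the cubic polynomials $\phi_1\phi_3\phi_o^*$ and
$\phi_1\phi_1\phi_e^*$ are proportional. By unique factorization,
$\phi_1(\ell_*)$ would be parallel to $\phi_3(\ell_*)$ or to $\phi_o^*(\ell_*)$.
But $K_0^{1/2}$ maps these three vectors to multiples of $\xi_o$, $\xi_e$ and
$\xi_o^*$, which contradicts Proposition~\ref{triple}(iii). So
$(\kappa_1,\kappa_2)$ takes every value in $\R^2$. Multiplying $c$ by a small
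number does not change the sign of $\kappa_1\kappa_2$.
\end{proof}

We fix such a cubic and let $\mu$ vary near $\mu_*$. As $w=0$ is a solution for
$p=p(\mu)$, Proposition~\ref{cm}(iii) gives $\Psi(0,p(\mu))=0$, and hence
$\Phi(0,p(\mu))=0$. By Proposition~\ref{cm}(ii) we have
$F(Z+\Psi,p)=(I+\partial_Z\Psi)\Phi$. Differentiating at $Z=0$, we see that
$\partial_Z\Phi(0,p(\mu))$ is similar to the restriction of the linearization of
\eqref{QL} to an invariant subspace. Since $Rp(\mu)=p(\mu)$, the field
$\Phi(\cdot,p(\mu))$ commutes with $R$. Its linear part therefore consists of a
$2\times2$ block with characteristic polynomial $\lambda^2+c_1\lambda+c_0$ and of
the entry $\lambda_e$.

We replace $Z_2$ by the first component of the linear part of $\Phi$. This linear
change of variables commutes with $R$ and is the identity at $\mu=\mu_*$. The
reduced equation becomes
\begin{equation}\label{nf}
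\left\{
\begin{aligned}
\dot Z_1&=Z_2+\mathcal R_1,\\
\dot Z_2&=-c_0Z_1-c_1Z_2+\kappa_1Z_1Z_3+\mathcal R_2,\\
\dot Z_3&=\lambda_eZ_3+\kappa_2Z_1^2+\mathcal R_3 .
\end{aligned}\right.
\end{equation}
By equivariance, the quadratic part of $\mathcal R_i$ is a combination, with
bounded coefficients, of the following terms:
\begin{align*}
\mathcal R_1&:\quad Z_1Z_3,\ Z_2Z_3;\\
\mathcal R_2&:\quad |\mu-\mu_*|Z_1Z_3,\ Z_2Z_3;\\
\mathcal R_3&:\quad |\mu-\mu_*|Z_1^2,\ Z_1Z_2,\ Z_2^2,\ Z_3^2 .
\end{align*}
The remaining part has derivatives of order $j\le3$ of size $O(|Z|^{3-j})$.

Let $a_1,a_2$ be as in Proposition~\ref{SM}. By Proposition~\ref{triple}(ii), for
small $\varepsilon>0$ there is $\mu_\varepsilon=\mu_*+O(\varepsilon)$ with
\[
c_0=-\varepsilon^2,\qquad c_1=\varepsilon a_1,\qquad \lambda_e=-\varepsilon a_2 .
\]
Following \cite{SST93}, we use $\varepsilon t$ as the new time and set
\[
Z_1=\frac{\varepsilon^{3/2}z_1}{\sqrt{-\kappa_1\kappa_2}},\qquad
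Z_2=\frac{\varepsilon^{5/2}z_2}{\sqrt{-\kappa_1\kappa_2}},\qquad
Z_3=-\frac{\varepsilon^2z_3}{\kappa_1}.
\]
The explicit terms in \eqref{nf} are then of order $\varepsilon^{5/2}$,
$\varepsilon^{7/2}$ and $\varepsilon^3$ in the three equations, and they turn
exactly into \eqref{eq:SM}. On bounded sets of $z$, the remainders
$\mathcal R_1,\mathcal R_2,\mathcal R_3$ are $O(\varepsilon^{7/2})$,
$O(\varepsilon^{9/2})$ and $O(\varepsilon^4)$ in $C^3$. Hence the rescaled vector
field is $O(\varepsilon)$-close to \eqref{eq:SM} in $C^3$ on the ball of
Proposition~\ref{SM}, and it has a Lorenz attractor if $\varepsilon$ is small.
The corresponding set in $X_1$ shrinks to $0$ as $\varepsilon\to0$, so it lies in
$\cN$.

Finally, fix such an $\varepsilon$. The field $\Phi(\cdot,p)$ depends
continuously on $p$ in the $C^3$-norm. So Proposition~\ref{SM} applies, in the
same coordinates, for all $p=(\ell,W_+,W_-,q)$ near $p(\mu_\varepsilon)$. This
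includes parameters with $W_+\ne W_-$ or $q\ne q_*$.

Let $W_\infty$ be the quadratic energy \eqref{W} with $c=0$ and with $B=B_\infty$
from \eqref{Binf}, expressed in the original units. Since $b_*$, $c$ and
$\varepsilon$ can be taken arbitrarily small, we have established the following
result for a prescribed stress.

\begin{theorem}\label{thmS}
Let $k_1,k_2,k_3>0$, let the Leslie coefficients satisfy \eqref{parodi},
\eqref{diss} and \eqref{tumbling}, and let $\tau>0$. Then there are arbitrarily
large $\ell$, and energies $W\in\cW$ arbitrarily close to $W_\infty$, such that
the laminar problem \eqref{EL}, \eqref{S} with $W_+=W_-=W$ has a Lorenz
attractor. In particular, there is a compact invariant set
$\Lambda\subset H^1((-\ell,\ell);S^2)$ of director fields such that
\begin{itemize}
\item[(i)] every orbit in $\Lambda$ defines a strong solution of \eqref{EL},
\eqref{S} for all $t\in\R$, and has a positive Lyapunov exponent;
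\item[(ii)] $\Lambda$ is asymptotically stable in $H^1$ under laminar
perturbations;
\item[(iii)] the flow on $\Lambda$ has positive topological entropy and
infinitely many periodic orbits.
\end{itemize}
The conclusion persists under all sufficiently small changes of $\ell$, of
$W_+,W_-\in\cW$, of $\tau$, and of the material coefficients subject to
\eqref{parodi}.
\end{theorem}

For condition \eqref{V}, the argument was carried out at $\theta=2/\alpha_4=0$,
and its conclusion persists for small $\theta>0$. Since $\gamma_1>0$, inequality
\eqref{diss} holds for all large $\alpha_4$. This yields the corresponding result
for a prescribed velocity.

\begin{theorem}\label{thmV}
Let $k_1,k_2,k_3>0$, let $\alpha_1,\alpha_2,\alpha_3,\alpha_5,\alpha_6$ satisfy
\eqref{parodi} and \eqref{tumbling}, and let $\dot\gamma>0$. Then there are
$\ell>0$, $W\in\cW$ and $\alpha_4^*>0$ such that for every $\alpha_4>\alpha_4^*$
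the laminar problem \eqref{EL}, \eqref{V} with $W_+=W_-=W$ has a Lorenz
attractor. Assertions {\rm(i)--(iii)} of Theorem~\ref{thmS} hold with \eqref{V}
in place of \eqref{S}, and they persist under small changes of all parameters.
\end{theorem}

\begin{thebibliography}{99}

\bibitem{ABS82} V.~S. Afraimovich, V.~V. Bykov, and L.~P. Shilnikov, \emph{On
attracting structurally unstable limit sets of Lorenz attractor type}, Trudy
Moskov. Mat. Obshch. \textbf{44} (1982), 150--212.

\bibitem{ACST85} A.~Arneodo, P.~H. Coullet, E.~A. Spiegel, and C.~Tresser,
\emph{Asymptotic chaos}, Physica D \textbf{14} (1985), 327--347.

\bibitem{CL00} M.~C. Calderer and C.~Liu, \emph{Liquid crystal flow: dynamic and
static configurations}, SIAM J. Appl. Math. \textbf{60} (2000), 1925--1949.

\bibitem{CTZ18} M.~J. Capi\'nski, D.~Turaev, and P.~Zgliczy\'nski, \emph{Computer
assisted proof of the existence of the Lorenz attractor in the Shimizu--Morioka
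system}, Nonlinearity \textbf{31} (2018), 5410--5440.

\bibitem{CDDRS04} B.~Chakrabarti, M.~Das, C.~Dasgupta, S.~Ramaswamy, and A.~K.
Sood, \emph{Spatiotemporal rheochaos in nematic hydrodynamics}, Phys. Rev. Lett.
\textbf{92} (2004), 055501.

\bibitem{CFLW21} D.~Chillingworth, M.~G. Forest, R.~Lauterbach, and C.~Wulff,
\emph{Existence and stability of kayaking orbits for nematic liquid crystals in
simple shear flow}, Arch. Ration. Mech. Anal. \textbf{242} (2021), 1229--1287.

\bibitem{CT75} P.~E. Cladis and S.~Torza, \emph{Stability of nematic liquid
crystals in Couette flow}, Phys. Rev. Lett. \textbf{35} (1975), 1283--1286.

\bibitem{CS92} P.~E. Cladis and W.~van Saarloos, \emph{Some nonlinear problems in
anisotropic systems}, Solitons in Liquid Crystals (L.~Lam and J.~Prost, eds.),
Springer, 1992.

\bibitem{DPL88} G.~Da~Prato and A.~Lunardi, \emph{Stability, instability and
center manifold theorem for fully nonlinear autonomous parabolic equations in
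Banach space}, Arch. Ration. Mech. Anal. \textbf{101} (1988), 115--141.

\bibitem{dS64} L.~de~Simon, \emph{Un'applicazione della teoria degli integrali
singolari allo studio delle equazioni differenziali lineari astratte del primo
ordine}, Rend. Sem. Mat. Univ. Padova \textbf{34} (1964), 205--223.

\bibitem{DL12} T.~Dorn and W.~Liu, \emph{Steady-states for shear flows of a
liquid-crystal model: multiplicity, stability, and hysteresis}, J. Differential
Equations \textbf{253} (2012), 3184--3210.

\bibitem{Eri61} J.~L. Ericksen, \emph{Conservation laws for liquid crystals},
Trans. Soc. Rheol. \textbf{5} (1961), 23--34.

\bibitem{FTL01} J.~J. Feng, J.~Tao, and L.~G. Leal, \emph{Roll cells and
disclinations in sheared nematic polymers}, J. Fluid Mech. \textbf{449} (2001),
179--200.

\bibitem{Haa06} M.~Haase, \emph{The Functional Calculus for Sectorial Operators},
Birkh\"auser, 2006.

\bibitem{HNPS16} M.~Hieber, M.~Nesensohn, J.~Pr\"uss, and K.~Schade,
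\emph{Dynamics of nematic liquid crystal flows: the quasilinear approach}, Ann.
Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{33} (2016), 397--408.

\bibitem{HP17} M.~Hieber and J.~Pr\"uss, \emph{Dynamics of the Ericksen--Leslie
equations with general Leslie stress I: the incompressible isotropic case}, Math.
Ann. \textbf{369} (2017), 977--996.

\bibitem{JHL22} J.~Jiao, K.~Huang, and W.~Liu, \emph{Stationary shear flows of
nematic liquid crystals: a comprehensive study via Ericksen--Leslie model}, J.
Dynam. Differential Equations \textbf{34} (2022), 239--269.

\bibitem{KKST24} E.~Karatetskaia, A.~Kazakov, K.~Safonov, and D.~Turaev,
\emph{Analytic proof of the emergence of new type of Lorenz-like attractors from
the triple instability in systems with $\mathbb Z_4$-symmetry}, arXiv:2408.06066.

\bibitem{LM93} R.~G. Larson and D.~W. Mead, \emph{The Ericksen number and Deborah
number cascades in sheared polymeric nematics}, Liq. Cryst. \textbf{15} (1993),
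151--169.

\bibitem{Les68} F.~M. Leslie, \emph{Some constitutive equations for liquid
crystals}, Arch. Ration. Mech. Anal. \textbf{28} (1968), 265--283.

\bibitem{LS25} W.~Liu and M.~Sofiani, \emph{Bifurcation and stability of
stationary shear flows of Ericksen--Leslie model for nematic liquid crystals},
arXiv:2508.19125.

\bibitem{Lun95} A.~Lunardi, \emph{Analytic Semigroups and Optimal Regularity in
Parabolic Problems}, Birkh\"auser, 1995.

\bibitem{Man81} P.~Manneville, \emph{The transition to turbulence in nematic
liquid crystals}, Mol. Cryst. Liq. Cryst. \textbf{70} (1981), 223--250.

\bibitem{MM03} R.~Mennicken and M.~M\"oller, \emph{Non-Self-Adjoint Boundary
Eigenvalue Problems}, North-Holland, 2003.

\bibitem{PG74} P.~Pieranski and E.~Guyon, \emph{Instability of certain shear
flows in nematic liquids}, Phys. Rev. A \textbf{9} (1974), 404--417.

\bibitem{Pol91} P.~Pol\'a\v cik, \emph{Complicated dynamics in scalar semilinear
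parabolic equations in higher space dimension}, J. Differential Equations
\textbf{89} (1991), 244--271.

\bibitem{RP69} A.~Rapini and M.~Papoular, \emph{Distorsion d'une lamelle
n\'ematique sous champ magn\'etique. Conditions d'ancrage aux parois}, J. Phys.
Colloques \textbf{30} (1969), C4-54--C4-56.

\bibitem{RKH02} G.~Rien\"acker, M.~Kr\"oger, and S.~Hess, \emph{Chaotic
orientational behavior of a nematic liquid crystal subjected to a steady shear
flow}, Phys. Rev. E \textbf{66} (2002), 040702.

\bibitem{SST93} A.~L. Shilnikov, L.~P. Shilnikov, and D.~V. Turaev, \emph{Normal
forms and Lorenz attractors}, Internat. J. Bifur. Chaos \textbf{3} (1993),
1123--1139.

\bibitem{Ste04} I.~W. Stewart, \emph{The Static and Dynamic Continuum Theory of
Liquid Crystals}, Taylor \& Francis, 2004.

\bibitem{VTY26} R.~N. Valani, S.~P. Thampi, and J.~M. Yeomans, \emph{Complex
nematic dynamics driven by steady Kolmogorov flows}, arXiv:2611.16857.

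\bibitem{Wil69} F.~W. Wilson, Jr., \emph{Smoothing derivatives of functions and
applications}, Trans. Amer. Math. Soc. \textbf{139} (1969), 413--428.

\bibitem{Zel68} T.~I. Zelenyak, \emph{Stabilization of solutions of boundary
value problems for a second order parabolic equation with one space variable},
Differential Equations \textbf{4} (1968), 17--22.

\end{thebibliography}

\end{document}
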